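# A short proof, and a necessary correction, of the random-walk formula for higher-order heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonaccorsi and Mazzucchi represent solutions of $\partial_tu=\frac{\alpha}{N!}\partial_x^Nu$ as limits of expectations along a complex random walk whose steps are the $N$-th roots of $\alpha$. Their theorem is false as stated: the expectations diverge for an explicit admissible datum. We give a short argument, based on a bound for a single step, that proves the theorem for exactly those parameters for which it is true. With a different step distribution, the same argument proves the whole statement, for all their data and all their times.

## 1. The statement and a counterexample

Fix an integer $N\ge3$ and $\alpha\in\mathbb C\setminus\{0\}$; the case $\alpha=0$ is trivial. Put
$$\beta=i^N\alpha/N!,\qquad \gamma=\operatorname{Re}\beta .$$
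After a translation of time, the Cauchy problem is
$$\partial_tu=\frac{\alpha}{N!}\,\partial_x^Nu,\qquad u(0,\cdot)=f. \tag{1}$$

Let $T_1<0<T_2$ be real. The class $D(T_1,T_2)$ consists of the functions $f(z)=\int e^{izy}\,d\mu(y)$, where $\mu$ is a complex Borel measure on $\mathbb R$ such that

- **(H1)** $\int e^{c|y|}\,d|\mu|(y)<\infty$ for all $c>0$;
- **(H2)** $\int |e^{t\beta y^N}|\,d|\mu|(y)<\infty$ for all $t\in(T_1,T_2)$.

By (H2), the integral
$$u(t,x)=\int e^{ixy+t\beta y^N}\,d\mu(y)$$
converges absolutely for $t\in(T_1,T_2)$ and $x\in\mathbb R$.

A *step* is a bounded complex random variable $\xi$. With independent copies $\xi_j$, set
$$W_n(t)=n^{-1/N}(\xi_1+\dots+\xi_{\lfloor nt\rfloor})\quad(t\ge0),\qquad \varphi(y)=\mathbb E\,e^{iy\xi}.$$
The *root step* is uniform on the $N$ solutions of $\zeta^N=\alpha$.

For $t<0$, one runs the walk belonging to $-\alpha$ for time $|t|$. For the root step this is, in law, the rotation by $e^{i\pi/N}$ used in [1]. The substitution $(\alpha,t,T_1,T_2)\mapsto(-\alpha,-t,-T_2,-T_1)$ reduces negative times to positive ones, and $t=0$ is trivial. So in proofs of convergence we take $t>0$.

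The main theorem of [1] (Section 5, Theorem 11 of the arXiv version, which is the text we refer to) asserts the following.

> **Claim.** For the root step, every $f\in D(T_1,T_2)$ and every $t\in(T_1,T_2)$,
> $$\lim_{n\to\infty}\mathbb E\,f(x+W_n(t))=u(t,x)\qquad(x\in\mathbb R). \tag{R}$$
> Moreover, $u$ is a classical solution of (1) under the further condition
>
> **(H3)** $\int|y^Ne^{t\beta y^N}|\,d|\mu|(y)<\infty$ for all $t\in(T_1,T_2)$.

**Counterexample.** Take $N=4$ and $\alpha=-4$, so that (1) is $\partial_tu=-\frac16\partial_x^4u$. The roots are $\pm1\pm i$, and $\varphi(y)=\cos y\,\cosh y$. Let
$$f(z)=\sum_{j\ge1}e^{-j^4}e^{i\pi jz}.$$
Condition (H1) holds, and the integrals in (H2) and (H3) are finite for all $t>-6/\pi^4$. In particular $f\in D(-\frac1{20},2)$. Let $n=k^4$ with $k$ even. Every term of the next sum is nonnegative, so keeping only $j=k$ gives
$$\mathbb E\,f(W_n(1))=\sum_{j\ge1}e^{-j^4}\varphi(\pi j/k)^n\ \ge\ \Big(\frac{\cosh\pi}{e}\Big)^n>4^n .$$
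Hence (R) fails at $t=1$, $x=0$. ∎

**The Claim therefore cannot be proved as printed.** We prove every true case of it for the original walk, and all of it for a modified walk.

## 2. Results and earlier work

**Theorem 1 (the original walk).** *Let $\xi$ be the root step.*

**(a)** *If (H1) holds and $\int e^{|t\beta y^N|}\,d|\mu|(y)<\infty$, then (R) holds at time $t$, uniformly in $x$.*

**(b)** *Let $0<t<T_2$ and $h(y)=\max(T_1\gamma y^N,\,T_2\gamma y^N)$. Then (R) holds at time $t$ for every $f\in D(T_1,T_2)$ if and only if*
$$|\varphi(y)|^t<e^{h(y)}\qquad\text{for all real }y\neq0. \tag{S}$$
*In that case the convergence is uniform in $x$.*

**Theorem 2 (all data and all times).** *There is an explicit step, supported on a circle and depending only on $N$ and $\alpha$, for which (R) holds uniformly in $x$ for all $T_1<0<T_2$, all $f\in D(T_1,T_2)$ and all $t\in(T_1,T_2)$.*

**Proposition 3 (regularity).** *For every $f\in D(T_1,T_2)$, the function $u$ is a $C^\infty$ solution of (1) on $(T_1,T_2)\times\mathbb R$. Condition (H3) need not be assumed.*

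**Earlier proofs.** The walk, and the plan of combining Fubini's theorem with dominated convergence, are due to Bonaccorsi and Mazzucchi [1]. They find the pointwise limit of $\mathbb E\,e^{iyW_n(t)}$ by asymptotic expansion. They do not exhibit a dominating function, and the counterexample shows that there need not be one.

The best earlier result I know for this walk is due to Bonaccorsi, Calcaterra and Mazzucchi [2, §2]; see also Bonaccorsi, D'Ovidio and Mazzucchi [3, §2]. They prove convergence for entire $f$ under a decay condition on the Taylor coefficients, and deduce (R) for compactly supported $\mu$. Their proof estimates all moments of $W_n(t)$ using Faà di Bruno's formula and a bound on the Bell numbers. Different approximations use signed step distributions (Lachal [4]) or Poisson random measures (Platonova [5]).

**What is new.** The simplification is to bound one step of the walk and let scaling do the rest. For the root step, the only estimate needed is
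$$(Nk)!\ \ge\ (N!)^k\,k!. \tag{2}$$
This holds because the quotient of the two sides counts the partitions of $Nk$ objects into $k$ blocks of size $N$. No second-order expansion, Faà di Bruno formula or Bell number is used, and no result of [1–3] is assumed.

Section 3 contains the complete short proof. Section 4 proves Theorem 2, Section 5 finds the exact range of the Claim, and Section 6 recovers the theorem of [2, 3] from (2). To my knowledge, the counterexample and Theorems 1 and 2 are new.

Two ideas are borrowed. The principle that a consistent scheme converges exactly when it is stable, with necessity proved by uniform boundedness, is that of Lax and Richtmyer [6]. The device in Section 4 for realizing prescribed complex moments by a positive density is Weingarten's [7]; see also Salcedo [8]. What we need of both is proved below.

## 3. The short proof

**Lemma.** *Let $g:\mathbb R\to[0,\infty)$ satisfy $g(ry)=r^Ng(y)$ for $r>0$. Suppose that a step satisfies*
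$$\varphi(y)=1+\beta y^N+o(|y|^N)\quad(y\to0),\qquad |\varphi(y)|\le e^{g(y)}\quad(y\in\mathbb R). \tag{3}$$
*If $t>0$, (H1) holds and $\int e^{tg}\,d|\mu|<\infty$, then (R) holds at time $t$, uniformly in $x$.*

*Proof.* Since $W_n(t)$ is bounded, (H1) justifies Fubini's theorem. By independence,
$$\mathbb E\,f(x+W_n(t))=\int e^{ixy}\varphi_n(y)\,d\mu(y),\qquad \varphi_n(y)=\varphi(n^{-1/N}y)^{\lfloor nt\rfloor}. \tag{4}$$
For each fixed $y$, (3) gives
$$\varphi_n(y)=\Big(1+\frac{\beta y^N+o(1)}{n}\Big)^{\lfloor nt\rfloor}\longrightarrow e^{t\beta y^N},\qquad |\varphi_n(y)|\le e^{\lfloor nt\rfloor g(y)/n}\le e^{tg(y)}.$$
By dominated convergence, $\int|\varphi_n(y)-e^{t\beta y^N}|\,d|\mu|(y)\to0$. ∎

**Proof of Theorem 1(a).** The law of the root step is invariant under multiplication by $e^{2\pi i/N}$, so $\mathbb E\,\xi^j=0$ unless $N$ divides $j$. Also $\xi^N=\alpha$. Therefore
$$\varphi(y)=\Phi(\beta y^N),\qquad \Phi(z)=\sum_{k\ge0}\frac{(N!)^k}{(Nk)!}\,z^k=1+z+\cdots . \tag{5}$$
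By (2), $|\Phi(z)|\le e^{|z|}$. Apply the Lemma with $g(y)=|\beta y^N|$. ∎

**Proof of Proposition 3.** Let $[t_1,t_2]\subset(T_1,T_2)$. Choose $p>1$ with $pt_1,pt_2\in(T_1,T_2)$, and put $p'=p/(p-1)$. For $t\in[t_1,t_2]$ and $k\ge0$, Young's inequality gives
$$|y|^k|e^{t\beta y^N}|\le|y|^{kp'}+|e^{pt_1\beta y^N}|+|e^{pt_2\beta y^N}|.$$
The right side is $|\mu|$-integrable by (H1) and (H2). So $u$ may be differentiated under the integral sign any number of times. Since $\beta y^N=\frac{\alpha}{N!}(iy)^N$, it solves (1). ∎

## 4. Proof of Theorem 2

It suffices to find a step satisfying (3) with $g(y)=\max(\gamma y^N,0)$. For then $e^{tg(y)}\le1+|e^{t\beta y^N}|$, which is integrable by (H2), and the Lemma applies. We first choose the transform and then find a step that has it.

**The transform.** Let $b=|\beta|^{1/N}$ and $\omega=\beta/|\beta|$. Define the entire functions
$$q(y)=\Big(\frac{\sin^2 by}{by}\Big)^N,\qquad \psi=1+\omega q-q^2 .$$
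We have $\omega q(y)=\beta y^N\big(\frac{\sin by}{by}\big)^{2N}$, so $\psi(y)=1+\beta y^N+o(|y|^N)$.

For real $y$, the same identity gives $\operatorname{Re}(\omega q)\le g$. Also $q$ is real and $q^2\le1$. Hence
$$|\psi|^2=(1-q^2)^2+q^2+2(1-q^2)\operatorname{Re}(\omega q)\le1+2g\le e^{2g}.$$
Thus $\psi$ satisfies both conditions in (3).

**The step.** Put $m_k=i^{-k}\psi^{(k)}(0)$. The Taylor coefficients of $\sin z$ and $(\sin z)/z$ are bounded in modulus by those of $e^z$. Since $q$ is a product of $2N$ such factors with $z=by$,
$$|m_k|\le(2Nb)^k+(4Nb)^k\le(6Nb)^k\qquad(k\ge1).$$
With $R=18Nb$, this gives $\sum_{k\ge1}|m_k|R^{-k}\le\frac12$. Consequently
$$\frac1{2\pi}\Big(1+2\operatorname{Re}\sum_{k\ge1}m_kR^{-k}e^{-ik\theta}\Big)$$
is a probability density on $[0,2\pi]$. Let $\Theta$ have this density and set $\xi=Re^{i\Theta}$. Orthogonality gives $\mathbb E\,\xi^k=m_k$ for all $k\ge0$, so
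$$\mathbb E\,e^{iy\xi}=\sum_{k\ge0}\frac{(iy)^km_k}{k!}=\psi(y).\qquad∎$$

The proof uses (H2) only at the time $t$ in question, where it is needed anyway to define $u(t,\cdot)$.

## 5. The exact range: proof of Theorem 1(b)

Here $\xi$ is the root step. We first show that **$\varphi$ is unbounded on $(0,\infty)$**. For large $\operatorname{Re}s$,
$$\int_0^\infty e^{-sy}\varphi(y)\,dy=\frac1N\sum_{\zeta^N=\alpha}\frac1{s-i\zeta}.$$
Since $N\ge3$, some root has $\operatorname{Im}\zeta<0$, so the right side has a pole in $\operatorname{Re}s>0$. If $\varphi$ were bounded on $(0,\infty)$, the left side would be holomorphic in that half-plane, a contradiction.

If $\gamma=0$, then $h=0$, and so (S) fails. If $\gamma\ne0$, then
$$h(y)\ge\min(|T_1|,T_2)\,|\gamma|\,|y|^N>0\qquad(y\neq0). \tag{6}$$

**Sufficiency.** Assume (S), so that $\gamma\neq0$. The function $r=t\log^+|\varphi|/h$ is continuous and less than $1$ on $\mathbb R\setminus\{0\}$. It tends to $0$ at infinity, because $\log^+|\varphi(y)|=O(|y|)$. Near $0$ we have $\log|\varphi(y)|=\gamma y^N+o(|y|^N)$, so $\limsup_{y\to0}r(y)\le t/T_2<1$. Therefore $\kappa=\sup r<1$.

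Apply the Lemma with $g=\kappa h/t$. The integrability condition follows from (H2), since
$$e^{\kappa h(y)}\le|e^{\kappa T_1\beta y^N}|+|e^{\kappa T_2\beta y^N}|.$$

**Necessity.** Suppose (S) fails. Then there is a real $a\ne0$ with
$$\rho:=|\varphi(a)|>1,\qquad \rho^t\ge e^{h(a)}.$$
For $\gamma\neq0$ this follows from (6), and for $\gamma=0$ from the unboundedness of $\varphi$. Define
$$w(y)=\begin{cases}e^{h(y)}/(1+|y|),&\gamma\ne0,\\[2pt] e^{y^2},&\gamma=0.\end{cases}$$
For every $c>0$ and $s\in(T_1,T_2)$, the functions $e^{c|y|}/w(y)$ and $|e^{s\beta y^N}|/w(y)$ are bounded. So every $v\in L^1(w\,dy)$ gives a datum $f\in D(T_1,T_2)$ through $d\mu=v\,dy$.

By (4), $L_nv=\mathbb E\,f(W_n(t))$ is a bounded functional on $L^1(w\,dy)$, with norm $\sup|\varphi_n|/w$. Evaluate this ratio at $y=an^{1/N}$, where $|\varphi_n(y)|\ge\rho^{nt-1}$ and $h(y)=nh(a)$. We obtain
$$\|L_n\|\ge\begin{cases}(1+|a|n^{1/N})/\rho,&\gamma\ne0,\\[2pt] \rho^{nt-1}e^{-a^2n^{2/N}},&\gamma=0.\end{cases}$$
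Both bounds tend to infinity, the second because $N>2$. By the Banach–Steinhaus theorem, $\sup_n|L_nv|=\infty$ for all $v$ in a dense $G_\delta$ set. For these data, (R) fails at $x=0$. ∎

**Consequences for the Claim.**

1. If $\gamma\ne0$, the Claim holds for $|t|<\min(|T_1|,T_2)\,|\gamma|/|\beta|$. Indeed, (S) then follows from (6) and $|\varphi(y)|\le e^{|\beta y^N|}$. In particular, the Claim is true as printed when $\beta$ is real and $T_1=-T_2$.

2. If $\gamma<0$, it fails at any given $t\in(0,T_2)$ once $|T_1|$ is small enough. To see this, take $a>0$ with $|\varphi(a)|>1$ and note that $h(a)=T_1\gamma a^N$. The case $\gamma>0$, $t<0$ is symmetric.

3. If $\gamma=0$, for example if $N$ is odd and $\alpha$ is real, it fails at every $t\neq0$. Intersecting countably many dense $G_\delta$ subsets of $L^1(e^{y^2}dy)$ gives one datum for which (R) fails at every rational $t\ne0$. So shortening the time interval cannot repair the Claim in this case.

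## 6. General entire data

Inequality (2) also replaces the moment estimates of [2, 3].

**Proposition 4.** *Let $\xi$ be the root step, $f$ any entire function, $t>0$ and $A=\alpha/N!$. Then*
$$\lim_{n\to\infty}\mathbb E\,f(x+W_n(t))=\sum_{k\ge0}\frac{(At)^k}{k!}f^{(Nk)}(x)$$
*whenever the series converges absolutely.*

*Proof.* Write $\Phi(z/n)^{\lfloor nt\rfloor}=\sum_kc_{n,k}z^k$. By (2), the coefficients of $\Phi$ lie between those of $1+z$ and those of $e^z$. Hence
$$\binom{\lfloor nt\rfloor}{k}n^{-k}\le c_{n,k}\le\frac{t^k}{k!},\qquad\text{and so}\quad c_{n,k}\to\frac{t^k}{k!}.$$
By (5), $\mathbb E\,e^{\lambda W_n(t)}=\sum_kc_{n,k}A^k\lambda^{Nk}$, which gives the moments of the bounded variable $W_n(t)$. Taylor's formula then yields
$$\mathbb E\,f(x+W_n(t))=\sum_kc_{n,k}A^kf^{(Nk)}(x).$$
Dominated convergence for series finishes the proof. ∎

For $f=\sum a_jz^j$, the hypothesis in [2] is
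$$\sum_{k\ge1}|a_{Nk}|\Big(\frac{0.792\,Nk}{\log(Nk+1)}\Big)^{Nk}<\infty,$$
and the hypothesis in [3] is stronger. Since $(Nk)!/k!\le(Nk)^{(N-1)k}$, either one implies absolute convergence of the series at $x=0$ for every $t$. So Proposition 4 contains their limit theorem.

## References

1. S. Bonaccorsi and S. Mazzucchi, *High order heat-type equations and random walks on the complex plane*, Stochastic Process. Appl. 125 (2015), 797–818; arXiv:1402.6140.
2. S. Bonaccorsi, C. Calcaterra and S. Mazzucchi, *An Itô calculus for a class of limit processes arising from random walks on the complex plane*, Stochastic Process. Appl. 127 (2017), 2816–2840; arXiv:1603.05437.
3. S. Bonaccorsi, M. D'Ovidio and S. Mazzucchi, *Probabilistic representation formula for the solution of fractional high-order heat-type equations*, J. Evol. Equ. 19 (2019), 523–558; arXiv:1611.03364.
4. A. Lachal, *From pseudo-random walk to pseudo-Brownian motion: first exit time from a one-sided or a two-sided interval*, arXiv:1301.6579.
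5. M. V. Platonova, *A probabilistic representation of the Cauchy problem solution for an evolution equation with the differential operator of the order greater than 2*, Zap. Nauchn. Sem. POMI 454 (2016), 220–237; English translation in J. Math. Sci. 229 (2018), 744–755.
6. P. D. Lax and R. D. Richtmyer, *Survey of the stability of linear finite difference equations*, Comm. Pure Appl. Math. 9 (1956), 267–293.
7. D. Weingarten, *Complex probabilities on $R^N$ as real probabilities on $C^N$ and an application to path integrals*, Phys. Rev. Lett. 89 (2002), 240201; arXiv:quant-ph/0210195.
8. L. L. Salcedo, *Representation of complex probabilities*, J. Math. Phys. 38 (1997), 1710–1722; arXiv:hep-lat/9607044.
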